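\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rmax}{\R_{\max}}
\newcommand{\Ord}{\mathbb{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title[An exponential lower bound for order-preserving elimination]{An Exponential Lower Bound for Order-Preserving Tropical Elimination, with an Application to Mean Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical polyhedra, Fourier-Motzkin elimination, mean payoff games, value iteration, monotone real circuits}

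\begin{document}

\begin{abstract}
The emptiness of a zone is decided by the Floyd-Warshall algorithm, a cubic number of order-preserving operations fixed in advance. We prove that tropical polyhedra admit no such procedure of polynomial size. A circuit which decides their emptiness in dimension $\nu$, using arbitrary non-decreasing operations of two arguments, needs $2^{\Omega(\nu^{1/11})}$ gates. This holds for polynomially many inequalities whose coefficients are integers of polynomial bit length. The model contains tropical Fourier-Motzkin elimination, value iteration, and all circuits over $(\min,\max,+)$. We deduce exponential lower bounds for monotone descriptions of projections, and for the monotone complexity of mean payoff games. For these games we also show that the linear dependence of value iteration on the largest weight is optimal among monotone circuits, for all weights up to an exponential bound.
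\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Tropical convexity}
Let $\Rmax:=\R\cup\{-\infty\}$. A \emph{tropical polyhedron} is the set of solutions in $\Rmax^\nu$ of finitely many inequalities
\[
\max(a_0,a_1+x_1,\dots,a_\nu+x_\nu)\leq\max(b_0,b_1+x_1,\dots,b_\nu+x_\nu)\enspace,
\]
with coefficients in $\Rmax$. If each right-hand side has a single term, the system consists of bounds on the variables and on their differences, and it defines a closed \emph{zone}. In general the right-hand sides express disjunctions. Akian, Gaubert and Guterman~\cite{AGG12} showed that deciding the emptiness of a tropical polyhedron is equivalent to solving a mean payoff game.

\subsection*{Motivation}
Zones owe their success in real-time verification to the Floyd-Warshall algorithm. It eliminates the variables one after the other, in $O(\nu^3)$ operations $\min$ and $+$, and emptiness, inclusion and projections are read off its output.

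Allamigeon, Fahrenberg, Gaubert, Katz and Legay~\cite{AFGKL14} developed the corresponding calculus for tropical polyhedra, in order to use them in place of zones. Their tropical Fourier-Motzkin elimination also proceeds by order-preserving operations on the coefficients, but its cost is exponential. For the emptiness and redundancy tests they turned to mean payoff games. The basic order-preserving algorithm for these games, value iteration~\cite{ZP96,BCD11}, takes a time proportional to the largest weight $W$, which is exponential in the bit length.

In 2026, a quasi-polynomial algorithm~\cite{Ope26a} and then a strongly polynomial one~\cite{Ope26b} were obtained for mean payoff games; see~\cite{Com26} for explicit bounds. The latter is a search guided by weighted predictions, and bears little resemblance to elimination. It is therefore natural to ask whether there is also a polynomial algebraic method, that is, a Floyd-Warshall algorithm for tropical polyhedra. It might come from a better elimination order, from sharing subexpressions, or from accelerating value iteration by scaling or squaring. We prove that no such method exists.

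\subsection*{Contributions}
We work with the \emph{monotone real circuits} of Pudl\'ak~\cite{Pud97} (Section~\ref{sec:circuits}). A gate may apply any non-decreasing function of two arguments, on any totally ordered set. This allows $\min$, $\max$, addition, averaging, rounding, thresholds, and the operations of the semiring of germs used in~\cite{AFGKL14} for strict inequalities.

Our main result is Theorem~\ref{th:main}. For $n$ large and $m\leq n/200$, we construct a list of at most $n^{17}$ tropical inequalities in at most $n^{11}$ variables, with integer coefficients bounded by $W=2^{m+2}$ (Section~\ref{sec:list}). We prove that a monotone circuit which decides which sublists are feasible has at least $W/(4n)$ gates (Section~\ref{sec:lower}). Taking $m=\lfloor n/200\rfloor$ gives the exponential bound of the abstract. Value iteration provides circuits of size $W n^{O(1)}$, so the bound is tight up to a factor polynomial in $n$. It also applies to the depth: unless the circuit has $2^{\Omega(n)}$ gates, it contains a chain of $W/(4n)$ successive operations.

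Section~\ref{sec:applications} draws the consequences. There is a tropical polyhedron with polynomially many inequalities whose projection has no small description by a monotone circuit (Corollary~\ref{cor:projection}). Mean payoff games have exponential monotone complexity (Corollary~\ref{cor:games}), so the polynomial algorithms for them cannot be turned into polynomial monotone circuits. The bound persists for polyhedra of clock valuations (Corollary~\ref{cor:clocks}).

The theorem concerns circuits, whose operations are fixed before the data are read. It does not bound the running time of algorithms which branch on comparisons, such as policy iteration or elimination with dynamic deletion of inequalities. We do not claim that the exponent $1/11$ is optimal.

\subsection*{Related work}
The superpolynomial lower bounds for mean payoff games that we know of concern particular algorithms or families of algorithms. Friedmann~\cite{Fri11} treated standard rules of policy iteration. The closest result is due to Fijalkow, Gawrychowski and Ohlmann~\cite{FGO20}, who proved that value iteration over universal graphs cannot solve mean payoff games in quasi-polynomial time; see~\cite{CDF19} for the analogous barrier for parity games. Their lower bound is on the size of a universal graph. Ours makes no assumption on the meaning of the intermediate values or on the way they are combined. To our knowledge, no superpolynomial bound was known for mean payoff games even for circuits of Boolean gates $\wedge$ and $\vee$. The number of inequalities and generators of tropical polyhedra was studied in~\cite{AGK11}, but such counts do not bound the size of circuits.

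Exponential gaps between monotone and general circuits go back to Tardos~\cite{Tar88}. Our proof uses Razborov's method of approximations~\cite{Raz85}, in the form given by Pudl\'ak for real gates~\cite{Pud97}, and Janson's inequality, as in Rossman's work on robust sunflowers~\cite{Ros14}. The use of many copies of each variable comes from the lifting theorems of Raz and McKenzie~\cite{RM99}, Garg, G\"o\"os, Kamath and Sokolov~\cite{GGKS20}, and Lovett, Meka, Mertz, Pitassi and Zhang~\cite{LMM22}. The idea of discarding, gate by gate, the few inputs on which a real gate is extreme is also found in~\cite{GGKS20}. Lower bounds on the depth which exceed the number of inputs were obtained for other functions in~\cite{GMRS25,RFJ25}.

The lifting theorems start from one fixed contradiction. In our construction each fixed contradiction is easy (Remark~\ref{rem:fixed}), and the difficulty comes from the exponentially many ways of choosing the coefficients. The new ingredient is Lemma~\ref{lem:resample}, which changes this choice in the course of the argument without the circuit being able to notice.

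\section{Monotone circuits for tropical inequalities}\label{sec:circuits}

We write $[n]:=\{1,\dots,n\}$. We shall only need inequalities of the two forms
\begin{equation}\label{eq:atoms}
0\leq x_i \qquad\text{and}\qquad x_i\leq\max_{j\in S}\,(c_j+x_j)\enspace,
\end{equation}
where $S\neq\emptyset$ and $c_j\in\Z$. We call them \emph{atoms}. A set of atoms is \emph{feasible} if it has a solution with entries in $\Rmax$.

Let $E$ be a finite list of atoms and $\Ord$ a totally ordered set. A \emph{monotone circuit} over $E$ is a sequence of gates $1,\dots,N$. Gate $t$ takes a value $v_t(F)\in\Ord$ on each sublist $F\subset E$, and is of one of two kinds.
\begin{enumerate}
\item An \emph{input gate} is attached to one atom $e$. Its value depends only on whether $e\in F$, and is at least as large when $e\in F$ as when $e\notin F$. Constants are a special case.
\item An \emph{inner gate} has two predecessors $t',t''<t$. Its value is $\gamma_t(v_{t'}(F),v_{t''}(F))$, where $\gamma_t:\Ord^2\to\Ord$ is non-decreasing in each argument.
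\end{enumerate}
The \emph{size} of the circuit is $N$. Its \emph{depth} is the largest number of gates in a chain of predecessors. The circuit \emph{decides} $E$ if $v_N(F)>v_N(F')$ whenever $F$ is infeasible and $F'$ is feasible.

Reversing the order of $\Ord$ leaves the functions $\gamma_t$ non-decreasing. Hence the definition also covers circuits whose inputs decrease when an atom is present, and whose output is larger on feasible lists. In particular it covers monotone circuits which read the coefficients of the right-hand sides of a general system and decide its feasibility. Indeed, an atom is switched on or off by giving it an additional constant term, equal to $-\infty$ or to $+\infty$.

\begin{example}
The elimination method of~\cite[Section~3]{AFGKL14} is a monotone circuit when it is run without inspecting the coefficients. Write each inequality as $y\leq\max(d,\max_j(B_j+x_j))$, where $y$ is a variable or the constant $0$. If $y=x_i$, the inequality is trivial when $B_i\geq0$, and the term $B_i+x_i$ is useless otherwise. So we may drop this term and replace $d$ by $\max(d,s(B_i))$, where the non-decreasing function $s$ equals $+\infty$ on non-negative arguments and $-\infty$ elsewhere.

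To eliminate $x_k$, add the inequality $x_k\leq+\infty$, and substitute each upper bound on $x_k$ into each inequality which is not such a bound. The new coefficients are $\max(B_j,B_k+B'_j)$ and $\max(d,B_k+d')$, with the convention $(-\infty)+(+\infty)=-\infty$. When no variable is left, the system is feasible if, and only if, the least constant term is non-negative.
\end{example}

Value iteration is a second example. It rests on the following standard fact.

\begin{lemma}\label{lem:small}
A feasible set of atoms in $\nu$ variables, whose coefficients are bounded in absolute value by an integer $W\geq1$, has a solution with entries in $\{-\infty,0,1,\dots,\nu W\}$.
\end{lemma}

\begin{proof}
Round a solution down to integers. Sort its finite entries, and reduce to $W$ each gap larger than $W$ between consecutive values. A valid inequality $x_i\leq c+x_j$ between finite entries remains valid. Indeed, if $x_i>x_j$, the difference $x_i-x_j$ does not increase. If $x_i\leq x_j$, the difference $x_j-x_i$ is either unchanged or at least $W$. Finally, translate the vector so that its least finite entry is $0$.
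\end{proof}

\begin{proposition}\label{prop:upper}
A list of atoms in $\nu$ variables, with $p$ terms in total and coefficients bounded in absolute value by an integer $W\geq1$, is decided by a monotone circuit of size $O(\nu^2W(p+\nu))$.
\end{proposition}

\begin{proof}
Start from the vector $(\nu W,\dots,\nu W)$. In one round, replace each $x_i$ by the minimum of its current value and of the right-hand sides of the atoms of $F$ whose left-hand side is $x_i$. Then replace the negative entries by $-\infty$. A round takes $O(p+\nu)$ gates, with the order reversed. After $\nu(\nu W+1)$ rounds we have the greatest solution, with entries in $\{-\infty,0,\dots,\nu W\}$, of the atoms of the second form in~\eqref{eq:atoms}. By Lemma~\ref{lem:small}, $F$ is feasible if, and only if, this vector also satisfies its atoms of the first form.
\end{proof}

Our main theorem states that the factor $W$ cannot be avoided.

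\begin{theorem}\label{th:main}
For all sufficiently large $n$ and all integers $1\leq m\leq n/200$, there is an explicit list $E_{n,m}$ of at most $n^{17}$ atoms in at most $n^{11}$ variables, with coefficients bounded by $2^{m+2}$ in absolute value, which has the following property. Every monotone circuit of size at most $2^{n/200}/n$ which decides $E_{n,m}$ has depth at least $2^m/n$.

In particular, every monotone circuit which decides $E_{n,m}$ has at least $2^m/n$ gates.
\end{theorem}

The last statement follows from the first, since the depth is at most the size and $m\leq n/200$. From now on $n$ is assumed to be larger than a suitable absolute constant.

\section{A hard list of inequalities}\label{sec:list}

We begin with the idea. There are $n$ nodes, and each has many copies. An infeasible sublist selects one copy of each node and a vector $a\in\Z^n$. It asserts that node $1$ has a finite value, and that every node with a finite value $x_i$ has a successor $j$ such that $x_j-a_j>x_i-a_i$. A point $x$ must violate one of these assertions, because a path cannot ascend forever among $n$ nodes.

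A monotone circuit has to locate this violation. We shall see that a small circuit keeps track of only a few nodes at a time, so that the values at the other nodes can be changed. The path can then be extended again and again, and it climbs by only one unit each time.

\subsection{The list}
Set
\[
L:=2^m\enspace,\qquad R:=n^5\enspace,\qquad M:=n^7\enspace,\qquad \Gamma:=[n]\times\{0,\dots,m+1\}\enspace.
\]
We call the elements of $[n]$ \emph{nodes}, those of $[M]$ \emph{copies}, and those of $\Gamma$ \emph{links}. The variables are $x_{i,r}$ and $z^h_{i,r,j,g}$, for $i\in[n]$, $r\in[M]$, $(j,g)\in\Gamma$ and $0\leq h\leq m+3$. The list $E_{n,m}$ consists of all the atoms
\begin{align}
0&\leq x_{1,r}\enspace,\label{eq:E1}\\
x_{i,r}&\leq\max_{(j,g)\in\Gamma}z^{m+3}_{i,r,j,g}\enspace,\label{eq:E2}\\
z^{h+1}_{i,r,j,g}&\leq\epsilon2^h+z^h_{i,r,j,g}&&(0\leq h\leq m+2,\ \epsilon\in\{0,1\})\enspace,\label{eq:E3}\\
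z^0_{i,r,j,g}&\leq-2L+x_{j,r'}&&(r'\in[M])\enspace.\label{eq:E4}
\end{align}
There are $nM+n^2M(m+2)(m+4)\leq n^{11}$ variables. There are $n^2M^2(m+2)$ atoms~\eqref{eq:E4} and $O(n^{11})$ others, hence at most $n^{17}$ in all.

The chains~\eqref{eq:E3} will spell out the following numbers in binary. Let
\[
\Omega:=\{a\in[L]^n\mid a_1=1\}
\]
be the set of \emph{potentials}. For $a,b\in\Omega$, $i\in[n]$ and $(j,g)\in\Gamma$, define
\[
\alpha_{ijg}(a):=2^g\Bigl\lfloor\frac{a_i-a_j-1+2L}{2^g}\Bigr\rfloor\enspace,\qquad
\beta_{ijg}(b):=2^g\Bigl\lceil\frac{b_i-b_j+2L}{2^g}\Bigr\rceil\enspace.
\]
Both lie in $[0,4L]$, so they are written with the binary digits of ranks $0,\dots,m+2$. The purpose of the index $g$ is to turn an inequality into an equality.

\begin{lemma}\label{lem:round}
If $b_i-a_i<b_j-a_j$, then $\alpha_{ijg}(a)=\beta_{ijg}(b)$ for some $g\in\{0,\dots,m+1\}$.
\end{lemma}

\begin{proof}
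The integer interval $[b_i-b_j+2L,\ a_i-a_j-1+2L]$ is non-empty and contained in $[1,4L-1]$. Let $g$ be the largest integer such that it contains a multiple of $2^g$. Then $g\leq m+1$. This multiple is unique, since one of two consecutive multiples of $2^g$ is a multiple of $2^{g+1}$. It is therefore equal to both $\alpha_{ijg}(a)$ and $\beta_{ijg}(b)$.
\end{proof}

\subsection{Infeasible and feasible sublists}
A \emph{selection} is a partial map $\sigma$ from $[n]$ to $[M]$. We identify it with its graph, so that $|\sigma|$ is the size of its domain. For $a\in\Omega$, let $P(a,\sigma)\subset E_{n,m}$ consist of:
\begin{itemize}
\item the atom~\eqref{eq:E1} with $(1,r)\in\sigma$, and the atoms~\eqref{eq:E2} with $(i,r)\in\sigma$;
\item the atoms~\eqref{eq:E3} such that $(i,r)\in\sigma$ and $\epsilon$ is the digit of rank $h$ of $\alpha_{ijg}(a)$;
\item the atoms~\eqref{eq:E4} with $(i,r)\in\sigma$ and $(j,r')\in\sigma$.
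\end{itemize}
The set $P(a,\sigma)$ increases with $\sigma$. Each of its atoms belongs to $P(a,\sigma')$ for some $\sigma'\subset\sigma$ with $|\sigma'|\leq2$.

\begin{lemma}\label{lem:infeasible}
If $\sigma$ is defined on all of $[n]$, then $P(a,\sigma)$ is infeasible.
\end{lemma}

\begin{proof}
Given a solution, let $i$ maximize $x_{i,\sigma(i)}-a_i$. The maximum is finite by~\eqref{eq:E1}. By~\eqref{eq:E2}--\eqref{eq:E4}, there is a link $(j,g)$ such that
\[
x_{i,\sigma(i)}\leq\alpha_{ijg}(a)-2L+x_{j,\sigma(j)}\leq a_i-a_j-1+x_{j,\sigma(j)}\enspace.
\]
This contradicts the choice of $i$.
\end{proof}

A \emph{table} is a map $\tau:[n]\times[M]\to\Gamma\cup\{\bot\}$. With a table $\tau$ and a potential $b$ we associate the point given by
\begin{align*}
x_{i,r}&:=b_i&&\text{if }\tau(i,r)\neq\bot\enspace,\\
z^h_{i,r,j,g}&:=b_j-2L+(\beta_{ijg}(b)\bmod2^h)&&\text{if }\tau(i,r)=(j,g)\enspace,
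\end{align*}
all the other entries being $-\infty$. Let $Q(b,\tau)$ be the set of the atoms of $E_{n,m}$ which this point satisfies. It is feasible by definition.

Given $\tau$, we say that a selection $\sigma$ \emph{marks} node $1$, and every node $j$ such that $\tau(i,r)=(j,g)$ for some $(i,r)\in\sigma$ and some $g$. Thus $\sigma$ marks at most $|\sigma|+1$ nodes. We say that $\sigma$ is \emph{consistent} with $(a,b)$ if, for all $(i,r)\in\sigma$:
\begin{enumerate}
\item[(C1)] if $\sigma$ marks $i$, then $\tau(i,r)\neq\bot$;
\item[(C2)] if $\tau(i,r)=(j,g)$, then $\alpha_{ijg}(a)=\beta_{ijg}(b)$.
\end{enumerate}
Consistency passes to the subsets of $\sigma$. It depends only on the entries of $a$ and $b$ at the nodes which are marked or belong to $\dom\sigma$.

\begin{lemma}\label{lem:consistent}
If $\sigma$ is consistent with $(a,b)$, then $P(a,\sigma)\subset Q(b,\tau)$.
\end{lemma}

\begin{proof}
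The atom~\eqref{eq:E1} of $P(a,\sigma)$, if any, holds by (C1), because node $1$ is marked and $b_1=1$. The atoms~\eqref{eq:E2} always hold: if $\tau(i,r)=(j,g)$, then $z^{m+3}_{i,r,j,g}=b_j-2L+\beta_{ijg}(b)\geq b_i$.

The left-hand side of an atom~\eqref{eq:E3} or~\eqref{eq:E4} of $P(a,\sigma)$ is $-\infty$ unless $\tau(i,r)=(j,g)$, so assume that this holds. By (C2), $\epsilon$ is the digit of rank $h$ of $\beta_{ijg}(b)$, and so~\eqref{eq:E3} holds with equality. In~\eqref{eq:E4}, node $j$ is marked and $(j,r')\in\sigma$. Then $x_{j,r'}=b_j$ by (C1), and equality holds again.
\end{proof}

\begin{remark}\label{rem:fixed}
For a fixed potential $a$, a monotone circuit of polynomial size separates the lists of Lemma~\ref{lem:infeasible} from all feasible lists. It computes the greatest set $S$ of pairs $(i,r)$ for which $F$ contains~\eqref{eq:E2} and, for every link $(j,g)$, the chain~\eqref{eq:E3} prescribed by $a$ and an atom~\eqref{eq:E4} with $(j,r')\in S$. It then checks whether $F$ contains~\eqref{eq:E1} for some $(1,r)\in S$. The lower bound must therefore use many potentials.
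\end{remark}

\section{The lower bound}\label{sec:lower}

Fix a monotone circuit which decides $E_{n,m}$ and has $N\leq2^{n/200}/n$ gates. Set
\[
w:=\Bigl\lfloor\frac{n}{200\log_2n}\Bigr\rfloor\enspace,\qquad\text{so that}\qquad N\leq n^w\leq2^{n/200}\enspace.
\]
A selection $\sigma$ is \emph{small} if $|\sigma|\leq2w$. There are at most $(nM+1)^{2w}\leq n^{17w}$ small selections.

We first replace the value of each gate on the infeasible lists by a function of small selections. We then choose one table, and show that the potentials can be modified outside a small set of nodes. The theorem follows by walking down from the output gate.

\subsection{Approximating the gates}
Let $J\subset[n]$ be non-empty. A non-empty family $\FF$ of selections with domain $J$ is \emph{spread} if every selection $\lambda$ is contained in at most $R^{-|\lambda|}|\FF|$ members of $\FF$.

For $a\in\Omega$, we define elements $\psi_t(a,\sigma)$, $\varphi_t(a,\sigma)$ and $\Phi_t(a,\sigma)$ of $\Ord$ by induction on the gate $t$. For small $\sigma$, let
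\[
\psi_t(a,\sigma):=
\begin{cases}
v_t(P(a,\sigma))&\text{if $t$ is an input gate}\;;\\
\gamma_t\bigl(\Phi_{t'}(a,\sigma),\Phi_{t''}(a,\sigma)\bigr)&\text{if $t$ has predecessors $t',t''$}\;.
\end{cases}
\]
Next, by downward induction on $|\sigma|$, let $\varphi_t(a,\sigma)$ be the maximum of $\psi_t(a,\sigma)$ and of the quantities
\begin{equation}\label{eq:closure}
\min_{\lambda\in\FF}\varphi_t(a,\sigma\cup\lambda)\enspace,
\end{equation}
where $\FF$ ranges over the spread families whose domain $J$ is disjoint from $\dom\sigma$ and satisfies $|\sigma|+|J|\leq2w$. Finally, for a selection $\sigma$ of any size, let
\[
\Phi_t(a,\sigma):=\max\{\varphi_t(a,\sigma')\mid\sigma'\subset\sigma,\ |\sigma'|\leq w\}\enspace.
\]
When $\varphi_t(a,\sigma)>\psi_t(a,\sigma)$, we fix a family $\FF_t(a,\sigma)$ for which~\eqref{eq:closure} equals $\varphi_t(a,\sigma)$. We call it a \emph{witness}, and denote its domain by $J_t(a,\sigma)$. Otherwise we set $J_t(a,\sigma):=\emptyset$. None of these objects depends on a table.

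\begin{lemma}\label{lem:root}
For all $a\in\Omega$ and every feasible $F\subset E_{n,m}$, we have $\varphi_N(a,\emptyset)>v_N(F)$.
\end{lemma}

\begin{proof}
We omit $a$ from the notation. Call a small selection $\sigma$ \emph{essential} for $t$ if $\varphi_t(\sigma)>\varphi_t(\sigma')$ for all $\sigma'\subsetneq\sigma$. Every small $\sigma$ contains an essential $\sigma'$ with $\varphi_t(\sigma')\geq\varphi_t(\sigma)$, namely a minimal subset satisfying this inequality.

We claim that the family $\EE$ of the selections with a given domain $J$ which are essential for $t$ has at most $R^{|J|}$ members. Suppose that it has more. Denote by $\EE(\kappa)$ the set of its members which contain $\kappa$, and let $\kappa$ be maximal such that $|\EE(\kappa)|\geq R^{-|\kappa|}|\EE|$. Then $|\EE(\kappa)|>1$, so $\dom\kappa\subsetneq J$. By maximality, the family $\{\sigma\setminus\kappa\mid\sigma\in\EE(\kappa)\}$ is spread. By~\eqref{eq:closure}, we get $\varphi_t(\kappa)\geq\varphi_t(\sigma)$ for some $\sigma\in\EE(\kappa)$, although $\sigma$ is essential. This proves the claim.

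Draw a total selection $\sigma\in[M]^n$ uniformly at random. For $d_0\geq1$, the probability that it contains an essential selection for $t$ of size at least $d_0$ is at most
\[
\sum_{d\geq d_0}n^d(R/M)^d\leq2n^{-d_0}\enspace.
\]
Since $2Nn^{-w-1}+2/n<1$, we can fix a total $\sigma$ with two properties: it contains no essential selection of size greater than $w$ for any gate, and it contains no non-empty essential selection for gate $N$.

We show by induction on $t$ that $\Phi_t(\sigma)\geq v_t(P(a,\sigma))$. There is a small $\kappa\subset\sigma$ with $\psi_t(\kappa)\geq v_t(P(a,\sigma))$. For an input gate, a selection of size at most $2$ suffices. For an inner gate, take the union of two selections of size at most $w$ which attain $\Phi_{t'}(\sigma)$ and $\Phi_{t''}(\sigma)$, and use the monotonicity of $\gamma_t$. Now $\kappa$ contains an essential $\kappa'$ with
\[
\varphi_t(\kappa')\geq\varphi_t(\kappa)\geq\psi_t(\kappa)\geq v_t(P(a,\sigma))\enspace.
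\]
The choice of $\sigma$ ensures that $|\kappa'|\leq w$, which completes the induction.

For $t=N$ it ensures that $\kappa'=\emptyset$. Thus $\varphi_N(\emptyset)\geq v_N(P(a,\sigma))$, and we conclude by Lemma~\ref{lem:infeasible}.
\end{proof}

\subsection{Choosing the table}
We use Janson's inequality in the following form~\cite[Theorem~2.14]{JLR00}. Keep each element of a finite set independently with probability $\rho$, and let $\FF$ be a family of non-empty subsets. Let $\mu:=\sum_{\lambda\in\FF}\rho^{|\lambda|}$. Let $\Delta$ be the sum of $\rho^{|\lambda\cup\lambda'|}$ over the ordered pairs of intersecting members of $\FF$, including the pairs with $\lambda=\lambda'$. Then the probability that no member of $\FF$ is entirely kept is at most $\exp(-\mu^2/(2\Delta))$.

\begin{lemma}\label{lem:table}
There is a table $\tau$ with the following property. For every witness $\FF$, with domain $J$, and every map $c:J\to\Gamma\cup\{\bot\}$, some $\lambda\in\FF$ satisfies $\tau(i,\lambda(i))=c(i)$ for all $i\in J$.
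\end{lemma}

\begin{proof}
Draw the entries of $\tau$ independently and uniformly. Fix $\FF$ and $c$, and let $d:=|J|\leq n$. Keep the pair $(i,r)\in J\times[M]$ when $\tau(i,r)=c(i)$. This happens with probability $\rho=1/(|\Gamma|+1)\geq n^{-2}$, so that $\rho R\geq n^3$. We have $\mu=|\FF|\rho^d$. Group the pairs $(\lambda,\lambda')$ according to the set $S$ of nodes on which they agree. As $\FF$ is spread,
\[
\Delta\leq|\FF|\sum_{\emptyset\neq S\subset J}R^{-|S|}\,|\FF|\,\rho^{2d-|S|}
=\mu^2\Bigl(\bigl(1+\tfrac1{\rho R}\bigr)^d-1\Bigr)\leq\frac{2\mu^2}{n^2}\enspace.
\]
Hence the property fails for $(\FF,c)$ with probability at most $\exp(-n^2/4)$.

A witness is determined by a gate, a potential and a small selection. The number of pairs $(\FF,c)$ is therefore at most
\[
N\cdot L^n\cdot n^{17w}\cdot n^{4w}\leq2^{n^2/200+n}<\exp(n^2/4)\enspace,
\]
and some table works for all of them.
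\end{proof}

We fix such a table $\tau$, and write $u_t(b):=v_t(Q(b,\tau))$.

\subsection{Changing the potentials}
The next lemma is the central step. It provides a new node at which the difference of the two potentials has a prescribed value. It leaves the potentials unchanged on a given small set, and it preserves any inequality $\varphi_t(a,\sigma)>u_t(b)$. Set $T:=L/2$.

\begin{lemma}\label{lem:resample}
There are non-empty sets $A_0\subset\dots\subset A_T=\Omega$ and $B_0\subset\dots\subset B_T=\Omega$ with the following property. Let $0\leq\ell<T$, $a\in A_\ell$ and $b\in B_\ell$. Let $t$ be a gate, $\sigma$ a small selection, and $I$ a set of at most $4w+1$ nodes which contains $1$. Then there exist $a'\in A_{\ell+1}$, $b'\in B_{\ell+1}$ and a node $j$ such that:
\begin{enumerate}
\item[(i)] $a'$ agrees with $a$ on $I$, and $b'$ agrees with $b$ on $I$;
\item[(ii)] $\varphi_t(a',\sigma)\geq\varphi_t(a,\sigma)$ and $u_t(b')\leq u_t(b)$;
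\item[(iii)] $j\notin I\cup J_t(a',\sigma)$;
\item[(iv)] $b'_j-a'_j=\ell+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $n^w\cdot n^{17w}\cdot n^{4w}=n^{22w}$ triples $(t,\sigma,I)$. Let $\theta:=1/(Ln^{22w})$. We define the sets by downward induction on $\ell$. The set $A_\ell$ consists of the $a\in A_{\ell+1}$ such that, for every triple, the set
\[
X:=\{a'\in A_{\ell+1}\mid a'\text{ agrees with $a$ on $I$},\ \varphi_t(a',\sigma)\geq\varphi_t(a,\sigma)\}
\]
has at least $\theta L^{n-|I|}$ elements. The set $B_\ell$ consists of the $b\in B_{\ell+1}$ such that, for every triple, the set
\[
Y:=\{b'\in B_{\ell+1}\mid b'\text{ agrees with $b$ on $I$},\ u_t(b')\leq u_t(b)\}
\]
has at least $\theta L^{n-|I|}$ elements.

In the first place, we check that $A_0$ and $B_0$ are non-empty. Fix $\ell$, a triple, and the entries of a potential on $I$. This leaves $L^{n-|I|}$ potentials. Among those which this triple removes from $A_{\ell+1}$, if any, let $a$ minimize $\varphi_t(\cdot,\sigma)$. All of them belong to the set $X$ associated with $a$, so there are fewer than $\theta L^{n-|I|}$ of them. Thus each triple removes at most $\theta|\Omega|$ potentials at each stage, and
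\[
|\Omega\setminus A_0|\leq Tn^{22w}\theta\,|\Omega|=|\Omega|/2\enspace.
\]
The argument for $B_0$ is symmetric.

Now let $\ell,a,b,t,\sigma,I$ be as in the statement, and consider the corresponding sets $X$ and $Y$. Any $a'\in X$ and $b'\in Y$ satisfy (i) and (ii). For $j\notin I$, define
\[
U_j:=\{a'_j\mid a'\in X,\ j\notin J_t(a',\sigma)\}\enspace,\qquad V_j:=\{b'_j\mid b'\in Y\}\enspace.
\]
Let $S$ be the set of the $j\notin I$ with $|U_j|\leq3L/4$, and $S'$ the set of those with $|V_j|\leq3L/4$.

Every $a'\in X$ satisfies $a'_j\in U_j$ for all $j\in S\setminus J_t(a',\sigma)$. The set $J_t(a',\sigma)$ has at most $2w$ elements, and there are at most $(n+1)^{2w}\leq n^{3w}$ such sets. Counting the elements of $X$, and then those of $Y$, we obtain
\[
\theta\leq n^{3w}(3/4)^{|S|-2w}\enspace,\qquad\theta\leq(3/4)^{|S'|}\enspace.
\]
Recall that $L$ and $n^w$ are at most $2^{n/200}$. Since $\log_2(4/3)>2/5$, it follows that
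\[
|S|\leq2w+\frac{26n}{80}\enspace,\qquad|S'|\leq\frac{23n}{80}\enspace.
\]
Hence $|I|+|S|+|S'|\leq6w+1+49n/80<n$, and there is a node $j$ outside $I\cup S\cup S'$.

The sets $U_j+(\ell+1)$ and $V_j$ are contained in $[3L/2]$, because $\ell+1\leq L/2$. Each has more than $3L/4$ elements, so they intersect. A common element yields $a'\in X$ and $b'\in Y$ satisfying (iii) and (iv).
\end{proof}

\subsection{Walking down the circuit}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $0\leq\ell\leq T$, a \emph{position of height $\ell$} is a tuple $(t,\sigma,a,b)$, where $t$ is a gate, $\sigma$ is a small selection, $a\in A_\ell$ and $b\in B_\ell$, such that:
\begin{enumerate}
\item[(P1)] $\varphi_t(a,\sigma)>u_t(b)$;
\item[(P2)] $\sigma$ is consistent with $(a,b)$;
\item[(P3)] $b_i-a_i\leq\ell$ for every node $i$ marked by $\sigma$.
\end{enumerate}
For any $a\in A_0$ and $b\in B_0$, the tuple $(N,\emptyset,a,b)$ is a position of height $0$. Indeed, (P1) is given by Lemma~\ref{lem:root}, and the only marked node is $1$, for which $a_1=b_1$.

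We claim that a position $(t,\sigma,a,b)$ of height $\ell<T$ leads to a position of height $\ell+1$ in which either the gate is a predecessor of $t$, or the gate is $t$ and the selection strictly contains $\sigma$.

Let $I$ be the union of $\dom\sigma$ and of the set of nodes marked by $\sigma$. It contains $1$ and has at most $4w+1$ elements. Let $a'$, $b'$ and $j$ be given by Lemma~\ref{lem:resample}. By (i) and (ii), the properties (P1)--(P3) still hold for $(t,\sigma,a',b')$, with the same $\ell$ in (P3). We distinguish two cases.

Suppose first that $\varphi_t(a',\sigma)=\psi_t(a',\sigma)$. Then $t$ is not an input gate, since otherwise Lemma~\ref{lem:consistent} would give
\[
\psi_t(a',\sigma)=v_t(P(a',\sigma))\leq v_t(Q(b',\tau))=u_t(b')\enspace,
\]
contradicting (P1). So $t$ has predecessors $t',t''$, and
\[
\gamma_t\bigl(\Phi_{t'}(a',\sigma),\Phi_{t''}(a',\sigma)\bigr)>\gamma_t\bigl(u_{t'}(b'),u_{t''}(b')\bigr)\enspace.
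\]
As $\gamma_t$ is non-decreasing and $\Ord$ is totally ordered, one of the predecessors, say $t'$, satisfies $\Phi_{t'}(a',\sigma)>u_{t'}(b')$. Hence $\varphi_{t'}(a',\sigma')>u_{t'}(b')$ for some $\sigma'\subset\sigma$. Properties (P2) and (P3) pass to $\sigma'$, so $(t',\sigma',a',b')$ is a position of height $\ell+1$.

Suppose now that $\varphi_t(a',\sigma)>\psi_t(a',\sigma)$, and let $\FF:=\FF_t(a',\sigma)$ and $J:=J_t(a',\sigma)$. We define a map $c$ on $J$. If $i\in J$ is not marked by $\sigma$, set $c(i):=\bot$. If it is marked, then $b'_i-a'_i\leq\ell<b'_j-a'_j$ by (P3) and (iv). Lemma~\ref{lem:round} provides $g$ such that $\alpha_{ijg}(a')=\beta_{ijg}(b')$, and we set $c(i):=(j,g)$. By Lemma~\ref{lem:table}, there is $\lambda\in\FF$ with $\tau(i,\lambda(i))=c(i)$ for all $i\in J$.

Let $\sigma':=\sigma\cup\lambda$. This selection is small and strictly contains $\sigma$. It satisfies (P1), because $\varphi_t(a',\sigma')\geq\varphi_t(a',\sigma)$ by the definition of a witness. The only node which $\sigma'$ may mark and $\sigma$ does not is $j$, and $j\notin\dom\sigma'$ by (iii). Together with the definition of $c$, this gives (C1) and (C2) for $\sigma'$. Finally, (P3) holds at height $\ell+1$ by (iv). Thus $(t,\sigma',a',b')$ is a position of height $\ell+1$, and the claim is proved.

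Apply the claim $T$ times, starting from height $0$. Since the selections are small, at most $2w$ consecutive steps can stay at the same gate. So at least $\lfloor T/(2w+1)\rfloor$ steps move to a predecessor. The depth of the circuit is therefore greater than $T/(2w+1)=L/(4w+2)\geq2^m/n$.
\end{proof}

\section{Projections, games and real-time verification}\label{sec:applications}

In this section, $E:=E_{n,m}$, $\nu$ is its number of variables, and $W:=2^{m+2}$. We consider monotone circuits with numerical arguments, in which each input gate is a non-decreasing function of one argument. Suppose that we substitute for each argument either a constant, or a quantity which depends only on whether one atom belongs to $F$ and is smaller when it does. After reversing the order, we get a circuit in the sense of Section~\ref{sec:circuits}, with the same size and depth.

\subsection{Projections}
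Introduce a new variable $y_e$ for each $e\in E$, and add it as a further term to the maximum on the right-hand side of $e$. The resulting inequalities define a tropical polyhedron $\mathcal P\subset\Rmax^\nu\times\Rmax^E$. Let $\mathcal Q\subset\Rmax^E$ be its projection on the variables $y_e$.

Fourier-Motzkin elimination describes $\mathcal Q$ by inequalities in which these variables occur only on the right. Such a description is a monotone circuit of a special form, a minimum of maxima. The next result shows that no nesting or sharing of subexpressions can make it small.

\begin{corollary}\label{cor:projection}
The polyhedron $\mathcal P$ is defined by at most $n^{17}$ inequalities. Every monotone circuit in the arguments $y_e$ whose values on $\mathcal Q$ are all larger than its values outside $\mathcal Q$ has at least $2^m/n$ gates.
\end{corollary}

\begin{proof}
Given $F\subset E$, set $y_e:=-\infty$ for $e\in F$ and $y_e:=\nu W$ otherwise. If $y\in\mathcal Q$, then $F$ is feasible. Conversely, if $F$ is feasible, the solution $x$ given by Lemma~\ref{lem:small} has entries at most $\nu W$, so that $(x,y)\in\mathcal P$. The circuit thus decides $E$, and Theorem~\ref{th:main} applies.
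\end{proof}

\subsection{Mean payoff games}
Consider a system of inequalities of the second form in~\eqref{eq:atoms}, in which every variable is the left-hand side of at least one inequality. In the associated game, Player Min moves from a variable to an inequality which has this variable on the left. Player Max then moves to a variable on the right of this inequality, and receives its coefficient. By~\cite[Theorem~3.2]{AGG12}, the system has a solution in which a given variable is finite if, and only if, the mean payoff value of the game started at this variable is non-negative.

\begin{corollary}\label{cor:games}
There is a game graph with $O(n^{17})$ vertices and an initial vertex, for which the following holds. Consider a monotone circuit which reads integer weights in $[-W,W]$ and decides whether the mean payoff value is non-negative. Then it has at least $W/(4n)$ gates. If it has at most $2^{n/200}/n$ gates, its depth is at least $W/(4n)$.
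\end{corollary}

\begin{proof}
In the inequalities defining $\mathcal P$, replace the constant left-hand side of~\eqref{eq:E1} by a new variable $x_0$. Add the trivial inequality $\xi\leq\xi$ for each variable $\xi$, and the inequality $y_e\leq c_e+y_e$ for each $e\in E$. The graph of the associated game does not depend on the weights $c_e$.

Given $F\subset E$, take $c_e:=-1$ for $e\in F$ and $c_e:=0$ otherwise. This forces $y_e=-\infty$ for $e\in F$, and the other $y_e$ may be taken as large as needed. The system is invariant under adding a constant to all the variables. Hence it has a solution with $x_0$ finite if, and only if, $F$ is feasible. We conclude by Theorem~\ref{th:main}, with initial vertex $x_0$.
\end{proof}

In particular, consider a variant of value iteration in which each round is an arbitrary monotone circuit of size polynomial in $n$. On these games, and for all $m\leq n/200$, it needs $W/n^{O(1)}$ rounds in the worst case.

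\begin{remark}
Parity games behave differently. The product of a parity game with a separating automaton is a safety game of quasi-polynomial size~\cite{CDF19}, which is solved by a monotone Boolean iteration. Parity games therefore have monotone circuits of quasi-polynomial size, the inputs being the arcs available to one player. By Theorem~\ref{th:main}, there is no reduction from mean payoff games to parity games of quasi-polynomial size in which the presence of these arcs is computed by monotone circuits of quasi-polynomial size. Whether parity games have monotone circuits of polynomial size is a question which our method leaves open.
\end{remark}

\subsection{Clock valuations}
The forward exploration algorithm of~\cite[Section~5]{AFGKL14} tests the emptiness of tropical polyhedra of clock valuations. Their points have finite non-negative entries, whereas our construction uses the value $-\infty$. This makes no difference to the lower bound.

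Let $K:=(\nu+2)W$. For $F\subset E$, let $\mathcal Z_F\subset\R_{\geq0}^\nu$ be defined by the atoms of $F$, modified as follows. Each atom $0\leq x_i$ becomes $K\leq x_i$, and each other atom receives the additional constant term $0$ on its right-hand side.

\begin{corollary}\label{cor:clocks}
Every monotone circuit over $E$ which decides whether $\mathcal Z_F$ is empty has at least $2^m/n$ gates.
\end{corollary}

\begin{proof}
It suffices to show that $\mathcal Z_F\neq\emptyset$ if, and only if, $F$ is feasible. Given a solution of $F$ as in Lemma~\ref{lem:small}, add $K$ to its finite entries and replace the others by $0$. This gives a point of $\mathcal Z_F$.

Conversely, let $x\in\mathcal Z_F$. Its entries cut $[0,K]$ into at most $\nu+1$ intervals. So there is an interval $]p,q[$ in $[0,K]$ of length greater than $W$ which contains no entry of $x$. Replace by $-\infty$ the entries smaller than $q$. The atoms of $F$ of the form $0\leq x_i$ hold, since $x_i\geq K\geq q$. In any other atom whose left-hand side $x_i$ remains finite, we have $x_i\geq q>0$, so $x_i\leq c_j+x_j$ for some non-constant term. Then $x_j\geq q-W>p$, whence $x_j\geq q$, and this entry has been kept. Thus $F$ is feasible.
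\end{proof}

For zones, the same test takes $O(\nu^3)$ monotone gates. When zones are replaced by tropical polyhedra, a polynomial emptiness test must branch on the data or use operations which do not preserve the order.

\begin{thebibliography}{AFGKL14}

\bibitem[AFGKL14]{AFGKL14}
X.~Allamigeon, U.~Fahrenberg, S.~Gaubert, R.~D. Katz, and A.~Legay.
Tropical Fourier-Motzkin elimination, with an application to real-time verification.
\emph{Internat. J. Algebra Comput.}, 24(5):569--607, 2014. arXiv:1308.2122.

\bibitem[AGG12]{AGG12}
M.~Akian, S.~Gaubert, and A.~Guterman.
Tropical polyhedra are equivalent to mean payoff games.
\emph{Internat. J. Algebra Comput.}, 22(1):1250001, 2012.

\bibitem[AGK11]{AGK11}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz.
The number of extreme points of tropical polyhedra.
\emph{J. Combin. Theory Ser. A}, 118(1):162--189, 2011.

\bibitem[BCD+11]{BCD11}
L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini, and J.-F. Raskin.
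Faster algorithms for mean-payoff games.
\emph{Formal Methods in System Design}, 38(2):97--118, 2011.

\bibitem[CDF+19]{CDF19}
W.~Czerwi\'nski, L.~Daviaud, N.~Fijalkow, M.~Jurdzi\'nski, R.~Lazi\'c, and P.~Parys.
Universal trees grow inside separating automata: quasi-polynomial lower bounds for parity games.
In \emph{SODA}, pages 2333--2349, 2019.

\bibitem[Com26]{Com26}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
arXiv:2612.09645, 2026.

\bibitem[FGO20]{FGO20}
N.~Fijalkow, P.~Gawrychowski, and P.~Ohlmann.
Value iteration using universal graphs and the complexity of mean payoff games.
In \emph{MFCS}, 2020.

\bibitem[Fri11]{Fri11}
O.~Friedmann.
An exponential lower bound for the latest deterministic strategy iteration algorithms.
\emph{Log. Methods Comput. Sci.}, 7(3), 2011.

\bibitem[GGKS20]{GGKS20}
A.~Garg, M.~G\"o\"os, P.~Kamath, and D.~Sokolov.
Monotone circuit lower bounds from resolution.
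\emph{Theory of Computing}, 16(13):1--30, 2020.

\bibitem[GMRS25]{GMRS25}
M.~G\"o\"os, G.~Maystre, K.~Risse, and D.~Sokolov.
Supercritical tradeoffs for monotone circuits.
In \emph{STOC}, 2025.

\bibitem[J{\L}R00]{JLR00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem[LMM+22]{LMM22}
S.~Lovett, R.~Meka, I.~Mertz, T.~Pitassi, and J.~Zhang.
Lifting with sunflowers.
In \emph{ITCS}, 2022.

\bibitem[Ope26a]{Ope26a}
OpenAI.
Deterministic quasipolynomial-time mean-payoff games.
Preprint, September 2026.

\bibitem[Ope26b]{Ope26b}
OpenAI.
Strongly polynomial linear programming.
Preprint, 2026.

\bibitem[Pud97]{Pud97}
P.~Pudl\'ak.
Lower bounds for resolution and cutting plane proofs and monotone computations.
\emph{J. Symbolic Logic}, 62(3):981--998, 1997.

\bibitem[Raz85]{Raz85}
A.~A. Razborov.
Lower bounds on the monotone complexity of some Boolean functions.
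\emph{Dokl. Akad. Nauk SSSR}, 281(4):798--801, 1985.

\bibitem[RFJ+25]{RFJ25}
S.~F. de~Rezende, N.~Fleming, D.~A. Janett, J.~Nordstr\"om, and S.~Pang.
Truly supercritical trade-offs for resolution, cutting planes, monotone circuits, and Weisfeiler-Leman.
In \emph{STOC}, 2025.

\bibitem[RM99]{RM99}
R.~Raz and P.~McKenzie.
Separation of the monotone NC hierarchy.
\emph{Combinatorica}, 19(3):403--435, 1999.

\bibitem[Ros14]{Ros14}
B.~Rossman.
The monotone complexity of $k$-clique on random graphs.
\emph{SIAM J. Comput.}, 43(1):256--279, 2014.

\bibitem[Tar88]{Tar88}
\'E.~Tardos.
The gap between monotone and non-monotone circuit complexity is exponential.
\emph{Combinatorica}, 8(1):141--142, 1988.

\bibitem[ZP96]{ZP96}
U.~Zwick and M.~Paterson.
The complexity of mean payoff games on graphs.
\emph{Theoret. Comput. Sci.}, 158:343--359, 1996.

\end{thebibliography}

\end{document}
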